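\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=1.5in,top=1.5in,right=1.5in,bottom=1.5in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theoremintro}{Theorem}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\laur}[1]{(\!(#1)\!)}
\newcommand{\puis}{\{\!\{\tau\}\!\}}

\begin{document}

\title[Stable irrationality of fourfolds of bidegree $(2,3)$]{Stable
irrationality of fourfolds of bidegree $(2,3)$ via rational curves}
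\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Auel, B\"ohning, and Pirutka
that a very general complex hypersurface of bidegree $(2,3)$ in
$\P^2\times\P^3$ is not stably rational. A quaternion symbol, extended
by zero, is shown to be constant along every rational curve on a
singular and reducible member of the family. The proof uses no
resolution of singularities, alterations, or Chow groups, and assumes
no earlier irrationality theorem.
\end{abstract}

\maketitle

\section{Introduction}

A variety is \emph{stably rational} if its product with some affine
space is rational. The usual way to disprove this property for a very
general member of a family is the specialization method of Voisin
\cite{voisin} and Colliot-Th\'el\`ene and Pirutka \cite{CTP}, which
looks for an obstruction on one singular member, the reference
variety. Hassett, Pirutka, and Tschinkel \cite{HPT} treated
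hypersurfaces of bidegree $(2,2)$ in $\P^2\times\P^3$ in this way. In
coordinates $(x:y:z)$ and $(s:t:u:v)$, their reference variety is
$Y_1=\{q=0\}$, where
\begin{equation}\label{eq:HPT}
\begin{split}
q&=yzs^2+xzt^2+xyu^2+F(x,y,z)v^2,\\
F&=x^2+y^2+z^2-2xy-2xz-2yz,
\end{split}
\end{equation}
and their obstruction is the quaternion symbol $(x/z,y/z)$. Building
on this example, Auel, B\"ohning, and Pirutka obtained the following
result \cite[Theorem~1]{ABP}.

\begin{theoremintro}\label{thm:main}
If $X\subset\P^2\times\P^3$ is a very general complex hypersurface of
bidegree $(2,3)$, then $X$ is not stably rational.
\end{theoremintro}

Both proofs in \cite{ABP} depend on explicit universally
$\CH_0$-trivial resolutions of singular fourfolds. Other routes have
since become available. Nicaise and Ottem \cite[Theorem~4.5]{NO} show
that stable irrationality persists when the bidegree is raised. This
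reduces Theorem~\ref{thm:main} to \cite{HPT} by means of the motivic
volume \cite{NS}, which rests on weak factorization. Schreieder
\cite{Sch-quad, Sch-slopes, Sch-torsion} discovered that a resolution
or alteration need not be computed if the obstruction vanishes above
the singular locus and above the intersection with the other
components of the special fiber; see \cite[\S2]{hotchkiss} for a recent
account, and Fiammengo and L\"uders \cite{FL} for hypersurfaces in
products. For bidegree $(2,2)$, Colliot-Th\'el\`ene \cite{CT}
simplified that method further by specializing $R$-equivalence instead
of $0$-cycles, cf.\ \cite[Remarque~1.19]{CTP}. These versions of
Schreieder's method still pass to a smooth variety above the reference
variety, lift a relation between $0$-cycles to it, and pair the result
with an unramified class.

The purpose of this note is to prove Theorem~\ref{thm:main} without
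those steps. We keep the first reference variety of \cite{ABP},
$$
Y \;\;:\;\; vq=0,
$$
but work directly with its points. We observe that the symbol,
declared to be zero where $xyzv=0$, is an invariant of $R$-equivalence
on $Y$ itself. So no smooth model is needed, and the singular locus of
$Y$ is never examined. We prove this in \S\ref{sec:symbol} by a local
computation adapted from \cite[Proposition~11]{HPT} and
\cite[\S3]{CT}; the idea of exploiting the vanishing of the symbol is
Schreieder's. In \S\ref{sec:curves}, we read off the known
specialization of $R$-equivalence from a Newton polygon. The theorem
follows in \S\ref{sec:proof}. Besides basic algebra, we use only two
classical facts about Brauer groups of fields, (A) and (B) below.

\section{A quaternion symbol on the reference variety}
\label{sec:symbol}

All fields in this section contain $\C$. For a field $E$ and
$a,b\in E^\times$, let $(a,b)\in\Br(E)$ be the class of the quaternion
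algebra. This symbol is symmetric and bimultiplicative, and depends
only on $a$ and $b$ modulo squares. As $-1$ is a square, it vanishes if
and only if the quadratic form $\langle 1,a,b,ab\rangle$ is isotropic;
in particular $(a,a)=0$. We also need the following.

\begin{itemize}
\item[(A)] (Witt, Faddeev; \cite[\S\S6.3--6.4]{GS}.) The map
$\Br(E)\to\Br(E\laur{\pi})$ is injective, and its image is the kernel
of the residue map. For a field $L$, a class in $\Br(L(T))$ with zero
residue at every closed point of $\P^1_L$ comes from $\Br(L)$.

\smallskip
\item[(B)] (\cite[Theorem~3.1]{ACTP}, \cite[\S2]{CT}.) If $S$ is a
smooth quadric surface over a field $k$ whose discriminant is not a
square, then $\Br(k)\to\Br(k(S))$ is injective.
\end{itemize}

The reason for (B) is that the kernel is isomorphic to the cokernel of
$\Pic(S)\to\Pic(S_{\bar k})^{\mathrm{Gal}(\bar k/k)}$. The Galois group
exchanges the two rulings, so the target is generated by the
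hyperplane class.

\begin{defi}\label{def:alpha}
For a field $E$ and a point $P=(x:y:z;\,s:t:u:v)$ of $Y(E)$, define
$\alpha(P)\in\Br(E)$ by
$$
\alpha(P)=
\begin{cases}
(x/z,\,y/z) & \text{if } xyzv\neq0,\\
0 & \text{if } xyzv=0.
\end{cases}
$$
\end{defi}

This is compatible with extensions of $E$. Since
$(x/z,y/z)=(x,y)+(y,z)+(z,x)$, both $Y$ and $\alpha$ are invariant
under simultaneous permutations of $x,y,z$ and of $s,t,u$.

\begin{lemm}\label{lem:local}
Let $P\in Y(E\laur{\pi})$, and let $\bar P\in Y(E)$ be its reduction
modulo $\pi$. Then $\alpha(P)$ is the image of $\alpha(\bar P)$ in
$\Br(E\laur{\pi})$.
\end{lemm}

\begin{proof}
Scale each of the two sets of coordinates of $P$ so that it lies in
$E[[\pi]]$ and contains a unit. A bar denotes the constant term. Note
that every unit of $E[[\pi]]$ is its constant term times a square.

If $xyzv=0$, both classes are zero. Suppose that $xyzv\ne0$, so that
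$q(P)=0$. By symmetry we may assume that $z=1$, and that either
$\bar x\bar y\ne0$ or $\bar x=0$. Then $\alpha(P)=(x,y)$ and
\begin{equation}\label{eq:affine}
ys^2+xt^2+xyu^2+F(x,y,1)v^2=0.
\end{equation}

\emph{Case $\bar x\bar y\neq0$.} Here $\alpha(P)$ is the image of
$(\bar x,\bar y)$. If $\bar v\neq0$, the latter is $\alpha(\bar P)$ by
definition. If $\bar v=0$, then by \eqref{eq:affine} the vector
$(\bar s,\bar t,\bar u)$ is a nontrivial zero of
$\langle\bar y,\bar x,\bar x\bar y\rangle$, so
$(\bar x,\bar y)=0=\alpha(\bar P)$.

\emph{Case $\bar x=0$.} Here $\alpha(\bar P)=0$. If $\bar y=1$, then
$y$ is a square. If $\bar y\neq1$, then $F(x,y,1)$ is a square, because
its constant term is $(\bar y-1)^2\neq0$, and \eqref{eq:affine} shows
that $\langle y,x,xy,1\rangle$ is isotropic. Either way $(x,y)=0$.
\end{proof}

\begin{prop}\label{prop:constant}
For any field $L$ and any $L$-morphism $\varphi:\P^1_L\to Y_L$, the
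class $\alpha(\varphi(c))\in\Br(L)$ is independent of $c\in\P^1(L)$.
\end{prop}

\begin{proof}
View $\varphi$ as a point of $Y(L(T))$ and put
$\beta=\alpha(\varphi)\in\Br(L(T))$. Let $c$ be a closed point of
$\P^1_L$, with residue field $E$. The completion of $L(T)$ at $c$ is
$L$-isomorphic to $E\laur{\pi}$, and by Lemma~\ref{lem:local} the
classes $\beta$ and $\alpha(\varphi(c))\in\Br(E)$ have the same image
in $\Br(E\laur{\pi})$. By (A), all residues of $\beta$ therefore
vanish, and $\beta$ comes from a class $\beta_0\in\Br(L)$. For
$c\in\P^1(L)$, the injectivity of $\Br(L)\to\Br(L\laur{\pi})$ now gives
$\alpha(\varphi(c))=\beta_0$.
\end{proof}

\begin{lemm}\label{lem:nonzero}
Let $L=\C(Y_1)$, and let $\eta\in Y(L)$ be the generic point of the
component $Y_1=\{q=0\}$. Then $\alpha(\eta)\ne0$.
\end{lemm}

\begin{proof}
Put $z=1$ and $k=\C(x,y)$. The class $(x,y)\in\Br(k)$ is nonzero, since
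its residue along $x=0$ is the nonsquare $y\in\C(y)$. The field $L$ is
the function field of the quadric surface \eqref{eq:affine} over $k$.
Its discriminant $x^2y^2F(x,y,1)$ is not a square, as $F=0$ is a smooth
conic. By (B), the image $\alpha(\eta)$ of $(x,y)$ in $\Br(L)$ is
nonzero.
\end{proof}

\section{Specialization of rational curves}
\label{sec:curves}

For a projective scheme $Z$ over a field $L$, \emph{$R$-equivalence} is
the equivalence relation on $Z(L)$ generated by
$\varphi(0)\sim\varphi(\infty)$, for all $L$-morphisms
$\varphi:\P^1_L\to Z$. Thus Proposition~\ref{prop:constant} says that
$\alpha$ is constant on $R$-equivalence classes in $Y(L)$.

Let $K=L\puis=\bigcup_n L\laur{\tau^{1/n}}$ be the field of Puiseux
series over $L$. Its valuation ring $A=\bigcup_n L[[\tau^{1/n}]]$ has
residue field $L$. The next lemma is due to Koll\'ar \cite{kollar} and
Madore \cite{madore}. We include a direct proof; the same rescaling is
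used, for maps to $\P^1$, in the proof of
\cite[Proposition~3.1]{STZ}.

\begin{lemm}\label{lem:newton}
Let $\mathcal X\subset\P^N_A$ be a closed subscheme and
$\varphi:\P^1_K\to\mathcal X_K$ a $K$-morphism. Then the reductions of
$\varphi(0)$ and $\varphi(\infty)$ are $R$-equivalent in the special
fiber $\mathcal X_L$.
\end{lemm}

\begin{proof}
Represent $\varphi$ by a polynomial $a(T)=\sum_{i=0}^n a_iT^i$ with
$a_i\in K^{N+1}$ and $a_0,a_n\ne0$. For each nonzero $a_i$, let
$\tau^{w_i}b_i$ be its term of lowest order, where $w_i\in\Q$ and
$0\neq b_i\in L^{N+1}$. The points $\varphi(0)$ and $\varphi(\infty)$
reduce to $[b_0]$ and $[b_n]$.

Consider an edge of the lower convex hull of the points $(i,w_i)$, with
endpoints $(j,w_j)$ and $(l,w_l)$, where $j<l$. There are
$\lambda,\mu\in\Q$ such that $w_i+\lambda i\geq\mu$ for all $i$, with
equality exactly for the points on this edge. Hence
$\tau^{-\mu}a(\tau^\lambda T)$ has coefficients in $A^{N+1}$, and its
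reduction has the form
$$
b(T)=b_jT^j+\dots+b_lT^l.
$$
The homogeneous equations of $\mathcal X$ vanish on
$\tau^{-\mu}a(\tau^\lambda T)$, so their reductions vanish on $b(T)$.
After removing common factors, $b(T)$ thus defines a morphism
$\P^1_L\to\mathcal X_L$ with $0\mapsto[b_j]$ and $\infty\mapsto[b_l]$.
The successive edges lead from $[b_0]$ to $[b_n]$.
\end{proof}

\section{Very general hypersurfaces of bidegree $(2,3)$}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Being very general, $X$ is defined by a form $f$ whose coefficients are
algebraically independent over $\Q$. Suppose that $X$ is stably
rational.

\smallskip
\emph{1) The degeneration.} Over the algebraically closed field
$\Omega=\C\puis$, consider the hypersurface
\begin{equation}\label{eq:family}
X' \;\;:\;\; vq+\tau f=0.
\end{equation}
The coefficients of $\tau f$ are algebraically independent over $\Q$,
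as one sees by separating the powers of $\tau$ in a relation. Those of
$vq+\tau f$ differ from them by integers, so they are independent too.
Both $\C$ and $\Omega$ have transcendence degree $2^{\aleph_0}$ over
$\Q$, so some field isomorphism $\C\to\Omega$ carries $f$ to
$vq+\tau f$. Hence $X'$ is an integral stably rational fourfold over
$\Omega$. From now on, $\C$ is the field of constants in $\Omega$.

\smallskip
\emph{2) A point reducing to $\eta$.} Let $L$ and
$\eta=(x:y:1;\,s:t:u:1)$ be as in Lemma~\ref{lem:nonzero}, and put
$K=L\puis\supset\Omega$. The partial derivative of $vq$ with respect to
$u$ takes the value $2xyu\neq0$ at $\eta$. By Hensel's lemma, there is
$u'\in L[[\tau]]$ with constant term $u$ such that
$$
P=(x:y:1;\,s:t:u':1)\in X'(K).
$$
The elements $x,y,s,t\in L$ are algebraically independent over $\C$.
They remain so over $\Omega$, since the part of lowest order in $\tau$
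of a relation over $\Omega$ would be a relation over $\C$. So $P$ lies
over the generic point of $X'$.

\smallskip
\emph{3) A rational curve through $P$.} For some $m$, a dense open
subset $W$ of $X'\times\A^m$ is isomorphic to an open subset of
$\A^{4+m}_\Omega$. Choose a point $(P_0,c)\in W(\Omega)$. The open
subset $W\cap(X'\times\{c\})$ of $X'\times\{c\}$ is nonempty, so it
contains the generic point, and $(P,c)\in W(K)$. Take the line in
$\A^{4+m}_K$ through $(P,c)$ and $(P_0,c)$, intersect it with $W_K$,
and project to $X'_K$. Since $X'$ is projective, this gives a morphism
$\varphi:\P^1_K\to X'_K$, which we parametrize so that $\varphi(0)=P$
and $\varphi(\infty)=P_0$.

\smallskip
\emph{4) The contradiction.} Equation \eqref{eq:family} defines a closed
subscheme of $\P^2_A\times_A\P^3_A\subset\P^{11}_A$, where $A$ is the
valuation ring of $K$, and its special fiber is $Y_L$. By
Lemma~\ref{lem:newton}, the reductions $\bar P=\eta$ and $\bar P_0$ are
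$R$-equivalent in $Y_L$. Proposition~\ref{prop:constant} gives
$\alpha(\eta)=\alpha(\bar P_0)$. But $P_0$ is defined over $\Omega$, so
$\bar P_0$ has coordinates in $\C$, and $\alpha(\bar P_0)=0$. This
contradicts Lemma~\ref{lem:nonzero}.
\end{proof}

We end with two remarks, which are not needed for
Theorem~\ref{thm:main}.

\begin{rema}
We used the equation of $Y$ only through the fact that it is $q$ times
a monomial in $z$ and $v$. With $z^{d-2}v^{e-2}q$ in place of $vq$, the
same proof applies to every bidegree $(d,e)$ with $d,e\geq2$. In
particular, it reproves the stable irrationality statement of
\cite{HPT}.
\end{rema}

\begin{rema}
The arguments of \cite{ABP} show moreover that the very general $X$ is
not universally $\CH_0$-trivial. This can also be deduced from
Lemma~\ref{lem:local}. Define a homomorphism from $0$-cycles on $Y_L$
to $\Br(L)$ by sending a closed point $p$ to
$\cor_{L(p)/L}\,\alpha(p)$. If $\varphi:\Gamma\to Y_L$ is a morphism
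from a smooth connected projective curve over $L$, the lemma shows that
$\alpha(\varphi)\in\Br(L(\Gamma))$ lies in $\Br(\Gamma)$ and takes the
value $\alpha(\varphi(c))$ at each closed point $c$. Classes in
$\Br(\Gamma)$ pair trivially with principal divisors \cite[\S1]{CT}, so
our homomorphism factors through $\CH_0(Y_L)$. Hence
$[\eta]\neq[\bar P_0]$ in $\CH_0(Y_L)$, for any $P_0\in X'(\Omega)$. If
$X$ were universally $\CH_0$-trivial, then $P$ and $P_0$ would be
rationally equivalent over $K$, hence over some $L\laur{\tau^{1/n}}$,
and specialization of $0$-cycles \cite[\S20.3]{fulton} would give
$[\eta]=[\bar P_0]$.
\end{rema}

\end{document}
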